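# The Exponential-Server Timing Channel: Exact Asymptotics of Optimal Codes from the Critical Rate to Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to a factor $1+o(1)$, the largest number of messages that can be sent in time $T$ through the arrival times of an exponential-server queue. One closed-form expression holds uniformly for fixed, subexponentially small and exponentially small error probabilities, provided that the rate stays above the critical rate. It gives the constant term of the normal approximation and the exact prefactor of the optimal error probability. The converse uses Harris's correlation inequality to show that no code is asymptotically larger than a suitably weighted random code.

## I. Introduction

We study the timing channel of Anantharam and Verdú [1]. A message is carried by the times at which packets enter a first-in first-out queue with exponential service, and the receiver sees the departures in a window $[0,T]$, as in [2], [4]. With unit service rate and natural logarithms, the capacity is $1/e$. Finer results are known in two regimes:

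1. *Error exponents.* The reliability function is known from the critical rate $\frac14\log 2$ to capacity [3], [4].
2. *Second-order rates.* An achievability bound for the discrete-time queue appears in [5]. The recent preprint [6] treats dispersion and exponents under a limit on the number of packets.

An exponent or a dispersion does not determine the optimal code size or error probability up to a factor $1+o(1)$. That precision has been difficult to reach even for memoryless channels. It is available for random coding [7], [8], but the known converses do not match. For symmetric channels, the order of the prefactor is known [9]. The constant term of the normal approximation [10] has been confined to an interval [11], whose width for the Gaussian channel was recently reduced to Euler's constant $\gamma$ [12].

Theorem 1 below closes this gap for the queue. For a fixed error probability $\epsilon$, with $q=\mathsf Q^{-1}(\epsilon)$ and $\mathsf Q$ the Gaussian tail function, it gives
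$$\log M^*(T,\epsilon)=\frac Te-q\sqrt{\frac Te}+\frac12\log\frac{2\pi T}{e}+\frac{7q^2}{24}+\frac13-\gamma+o(1).\tag{1}$$
For a fixed rate, it gives the optimal error probability including its leading constant. We claim no novelty for the exponent or the $\sqrt T$ term. To our knowledge, asymptotics of precision $1+o(1)$ are new for this channel in every regime.

The direct part uses the stationary Poisson input of [1], [2] with a reweighted packet count. Pairwise error probabilities are estimated through a tilted reverse channel and a local limit estimate, as is done for memoryless channels in [7]. The main new step is in the converse. At a fine enough scale, the sets of outputs competing for different codewords are all increasing events, so they must overlap at least as much as independent events would.

## II. Preliminary Definitions and Results

#### 1) Channel Model

A codeword is a nondecreasing sequence $x=(x_1,x_2,\dots)$ in $[0,\infty]$. Packet $i$ departs at $y_i=\max\{x_i,y_{i-1}\}+S_i$, where $y_0=0$ and the $S_i$ are independent unit exponentials. The output $Y$ consists of the $N$ departures in $[0,T]$. There is no feedback.

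Let $M^*(T,\epsilon)$ be the largest size of a code with average error probability at most $\epsilon$. Let $p^*(T,M)$ be the infimum of the average error probability over codes of size $M$.

Outputs with $N=n$ form the simplex $\Delta_n=\{0<y_1<\dots<y_n\le T\}$, of volume $T^n/n!$. For $y\in\Delta_n$, write $x\preceq y$ if $x_i\le y_i$ for all $i\le n$. The channel density is
$$W(y|x)=\mathbf 1\{x\preceq y\}\,e^{-B(x,y)},\qquad B(x,y)\triangleq T-\sum_{i=0}^n\big(\min\{x_{i+1},T\}-y_i\big)^+.\tag{2}$$
When $x\preceq y$, $B$ is the time for which the server is busy. Define
$$\mathcal B_{x,n}(b)\triangleq\{y\in\Delta_n: x\preceq y,\ B(x,y)\le b\}.$$
The map from $y$ to the service times $(S_1,\dots,S_n)$ is triangular with unit diagonal, so it preserves volume. Since $\sum_{i\le n}S_i\le B$,
$$|\mathcal B_{x,n}(b)|\le b^n/n!.\tag{3}$$

Let $G_j\triangleq S_1+\dots+S_j$, let $\Pi$ be the Poisson counting process with points $G_1,G_2,\dots$, and put $a_j\triangleq(T-x_{j+1})^+$. Then
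$$B=\min_{j\ge0}\,(G_j+a_j),\qquad N=\Pi(B).\tag{4}$$
Each term bounds $B$, because only the first $j$ packets can be served before $x_{j+1}$. Equality holds when packet $j+1$ starts the busy period in progress at time $T$, or when $j=N$ if the server is then idle. In particular, $B$ is a stopping time of $\Pi$.

#### 2) The Exponent and Related Functions

For $\rho>-1$, set $L=\log(1+\rho)$ and
$$s\triangleq\frac1{1+\rho},\qquad\theta\triangleq1-s,\qquad\beta\triangleq\frac L\theta,\qquad\lambda\triangleq e^{-\beta},$$
$$\eta\triangleq\operatorname{sgn}(\rho)\sqrt{2(\rho-L)},\qquad\kappa\triangleq\frac{(1+\rho)(\rho-L)^2}{\rho^3},$$
$$R(\rho)\triangleq\frac{\lambda L}{\rho},\qquad E(\rho)\triangleq\lambda(\rho-L).$$
All expressions are extended to $\rho=0$ by continuity. For $0\le\rho\le1$, the pairs $(R,E)$ trace the reliability function of [3]. We use the following properties.

- We have $\kappa<1$. This is clear for $\rho\le0$, and otherwise follows from $L\ge2\rho/(2+\rho)$.
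- We have $\beta'=(\rho-L)/\rho^2>0$, $R'=-\lambda s(1-\kappa)$ and $E'=-\rho R'$.
- Hence $\eta\sqrt\lambda=\operatorname{sgn}(\rho)\sqrt{2E}$ is increasing, while $\lambda$ and $R-E$ are decreasing.

#### 3) Tools from the Literature

*Temme's expansion* [13]. With $\phi$ the standard Gaussian density, uniformly for $\rho$ in compact subsets of $(-1,\infty)$,
$$\mathbb P[G_n>n(1+\rho)]=\mathsf Q(\eta\sqrt n)+\frac{\phi(\eta\sqrt n)}{\sqrt n}\Big(\frac1\rho-\frac1\eta+O\Big(\frac1n\Big)\Big).\tag{5}$$

*Harris's inequality* [14]. If finitely many events are decreasing in a family of independent real variables, the probability of their intersection is at least the product of their probabilities.

*McDiarmid's inequality* [15]. Suppose that changing any one of $n$ independent variables changes a function by at most $\delta$. Then the function deviates from its mean by more than $\xi$ with probability at most $2e^{-2\xi^2/(n\delta^2)}$.

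*Reversibility* [16, Ch. 2]. The number of packets in a stationary M/M/1 queue is a reversible process. In particular, the departures are Poisson with the arrival rate (Burke's theorem).

## III. Main Result

Given $T$ and $\epsilon$, let $\rho$ be the solution of
$$\eta(\rho)\sqrt{\lambda(\rho)T}=q\triangleq\mathsf Q^{-1}(\epsilon).\tag{6}$$
Our approximation of the optimal code size is $\widehat M(T,\epsilon)\triangleq\zeta^*V$, where
$$\zeta^*\triangleq\Gamma(1-\rho)^{-1/\rho},\qquad V\triangleq\sqrt{\frac{2\pi\lambda T}{1-\kappa}}\Big(\frac\rho\eta\Big)^{1/\rho}e^{TR(\rho)}.\tag{7}$$
At $\rho=0$ we have $\zeta^*=e^{-\gamma}$ and $(\rho/\eta)^{1/\rho}=e^{1/3}$. Informally, $V$ is the size a code would have if the sets $\mathcal B_{x,n}$ could be packed perfectly, and $\zeta^*$ is the fraction of that size which can be attained.

**Theorem 1.** *Fix $0<E_1<E(1)=\frac14(1-\log2)$ and $0<\epsilon_1<1$. As $T\to\infty$, uniformly in $\epsilon\in[e^{-TE_1},\epsilon_1]$,*
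$$M^*(T,\epsilon)\ge\widehat M(T,\epsilon)(1-o(1))\tag{8}$$
*and*
$$M^*(T,\epsilon)\le\widehat M(T,\epsilon)(1+o(1)).\tag{9}$$

The proof is given in Section IV. The theorem specializes as follows.

- *Fixed error probability.* Taylor expansion gives $eR(\rho)=1-\rho+\frac78\rho^2+O(\rho^3)$ and $\eta\sqrt{e\lambda}=\rho-\frac7{12}\rho^2+O(\rho^3)$. Therefore
$$TR(\rho)=\frac Te-q\sqrt{\frac Te}+\frac{7q^2}{24}+O\Big(\frac{|q|^3}{\sqrt T}\Big),$$
which proves (1).

- *Moderate deviations.* The same expansion shows that (1) remains valid when $\epsilon\to0$ with $q=o(T^{1/6})$. For larger $q$, (7) applies directly.

- *Fixed rate.* For $0<\rho<1$,
$$p^*\big(T,\lceil e^{TR(\rho)}\rceil\big)=(1+o(1))\,C(\rho)\,T^{-(1+\rho)/2}e^{-TE(\rho)},\qquad C(\rho)\triangleq\frac{\Gamma(1-\rho)(1-\kappa)^{\rho/2}}{\rho\,(2\pi\lambda)^{(1+\rho)/2}}.\tag{10}$$

To obtain (10), take $\epsilon=kT^{-(1+\rho)/2}e^{-TE(\rho)}$ with $k>0$ fixed, and let $\tilde\rho$ solve (6). Since $\mathsf Q(q)\sim\phi(q)/q$, we have $\tilde\rho-\rho=O(T^{-1}\log T)$. The relation $E'=-\rho R'$ then gives
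$$TR(\tilde\rho)=TR(\rho)+\rho^{-1}\log\big(\epsilon\, e^{TE(\rho)}\eta\sqrt{2\pi\lambda T}\big)+o(1).$$
Thus $M^*(T,\epsilon)e^{-TR(\rho)}\to(k/C(\rho))^{1/\rho}$. Taking $k$ on either side of $C(\rho)$ proves (10).

### A. Numerical Example

The table evaluates the constants at three rates between the critical rate $0.173$ and the capacity $0.368$.

| $\rho$ | $R(\rho)$ | $E(\rho)$ | $C(\rho)$ | $\zeta^*$ |
|---|---|---|---|---|
| 1/4 | 0.2925 | 0.0088 | 3.098 | 0.443 |
| 1/2 | 0.2403 | 0.0280 | 2.162 | 0.318 |
| 3/4 | 0.2022 | 0.0516 | 2.855 | 0.180 |

The attainable fraction $\zeta^*$ equals $e^{-\gamma}\approx0.561$ at capacity and tends to zero at the critical rate.

## IV. Proof of Theorem 1

All estimates are uniform in $\epsilon$, and $T$ is taken large. The hypothesis gives $-O(T^{-1/2})\le\rho\le\rho_1$ for some fixed $\rho_1<1$. Hence $\frac12<s\le1+o(1)$, $\frac14<\lambda\le\frac1e+o(1)$, and $\lambda/s=e^{-s\beta}<\frac12$. Put
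$$m\triangleq\lambda T,\quad D\triangleq\lceil\log^2T\rceil,\quad\ell\triangleq D^4,\quad c\triangleq2.6,\quad\mathcal N_i\triangleq\{n:|n-m|\le iD\sqrt T\}.$$

We write $\mathbb P_s$ and $\mathbb E_s$ when the service rate is $s$ instead of $1$. On events determined up to a finite stopping time $\sigma$ of $\Pi$,
$$\frac{d\mathbb P}{d\mathbb P_s}=s^{-\Pi(\sigma)}e^{-\theta\sigma}=e^{-\theta(\sigma-\beta\Pi(\sigma))}.\tag{11}$$

### A. Local Estimates

#### 1) Sums of Service Times

For real $n>0$, define $\rho_n$ by $\eta(\rho_n)\sqrt n=q$, so that $\rho_m=\rho$. Let
$$t_n\triangleq n(1+\rho_n),\qquad u_0\triangleq-\theta^{-1}\log(\rho/\eta),\qquad b_n\triangleq t_n+u_0,\qquad z_n\triangleq b_n-\beta n,$$
$$v_n\triangleq e^{-b_n}\frac{T^n}{n!},\qquad\Lambda(n)\triangleq n\log\frac{eT}n-t_n,\qquad f\triangleq\frac{s\rho\,\phi(q)}{\eta\sqrt m},\qquad h(u)\triangleq\frac{e^{\theta u}-1}\theta.$$
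Error probabilities will be computed to within $o(f)$. Note that $f=O(T^{-1/2})$ and $\epsilon=O(f\sqrt T)$. If $\theta<0$, then $q$ is bounded and $f=\Theta(T^{-1/2})$.

**Lemma 1.** *The following hold uniformly for $n\in\mathcal N_4$ and $|u|,|k|\le D^5$.*

*(a) The density of $G_n$ at $b_n+u$ is $fe^{-\theta u}(1+O(T^{-1/3}))$.*

*(b) $\mathbb P[G_n>b_n+u]$ equals*
$$\epsilon+fh(-u)+O\big(fT^{-1/3}(1+e^{-\theta u})\big).\tag{12}$$

*(c) $z_{n+k}=z_n+O(T^{-1/3})$, $z_n=z_m+O(D^2)$, and $e^{-\theta z_n}=fe^{O(D^2)}$.*

*In addition:*

*(d) $\sum_{n\in\mathcal N_i}v_n\sim fV/s$ for $1\le i\le4$, and $fV=\Theta(e^{\Lambda(m)})$ with $\Lambda(m)\ge0.096\,T$. For every $n\notin\mathcal N_2$, we have $e^{\Lambda(n)}\le fVe^{-\Omega(D^2)}$.*

*Proof.* The definition of $t_n$ reads $t_n-n-n\log(t_n/n)=q^2/2$. Differentiating in $n$ gives
$$t_n'=\beta(\rho_n),\qquad t_n''=-\kappa(\rho_n)/n.$$
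For $T/200\le n\le T$, the value $\rho_n$ stays in a compact subset of $(-1,\infty)$. In this range, Stirling's formula shows that the density of $G_n$ at $t_n+u$, for $|u|\le2D^5$, is
$$\frac{s(\rho_n)\phi(q)}{\sqrt n}\,e^{-\theta(\rho_n)u}\big(1+O(D^{10}/T)\big).\tag{13}$$
On $\mathcal N_4$ we have $\rho_n=\rho+O(D/\sqrt T)$, which gives (a).

For (b), apply (5) at $t_n$ and integrate (13) from $t_n$ to $b_n+u$. The correction term in (5) cancels because $s\,h(-u_0)=1/\eta-1/\rho$.

Part (c) follows from $z_m'=0$, $z_n''=O(1/T)$ and $\theta z_m=q^2/2+\theta u_0$.

Finally, $\Lambda'(m)=0$ and $\Lambda''(n)=-(1-\kappa(\rho_n))/n<0$ for all $n>0$. Also
$$\Lambda(m)=T\big(R(\rho)-E(\rho)\big)\ge\tfrac14(2\log2-1)T.$$
Stirling's formula and a Gaussian Riemann sum give $\sum_{\mathcal N_i}v_n\sim e^{\Lambda(m)-u_0}/\sqrt{1-\kappa}$, which equals $fV/s$. The bound outside $\mathcal N_2$ follows from concavity. ∎

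#### 2) Regular Codewords

Let $n(x)$ be the smallest minimizer of $cj+a_j$ over $j\ge0$, and let $r(x)\triangleq a_{n(x)}$. Call $x$ *regular* if $n(x)\in\mathcal N_3$ and $r(x)\le\ell$. For such a codeword, define
$$U\triangleq B-\beta N-z_{n(x)},\qquad\mathcal K\triangleq\{|N-n(x)|\le2\ell\}.$$
By Lemma 1(c),
$$U=B-b_N+O(T^{-1/3})\quad\text{on }\mathcal K.\tag{14}$$
The next lemma shows that the end of the window has no effect at the precision we need.

**Lemma 2.** *Uniformly over regular $x$ and $|u|\le D^3$, both $\mathbb P[U>u]$ and $\mathbb P[U>u,\mathcal K]$ are given by (12). Moreover, $\mathbb P_s[\mathcal K^c]\le e^{-\Omega(\ell)}$.*

*Proof.* Write $n=n(x)$ and $k=n-\ell$. Let
$$\tilde B\triangleq\min_{j\ge k}(G_j+a_j),\qquad B'\triangleq\tilde B-G_k,\qquad N'\triangleq\Pi(\tilde B)-k,\qquad Z'\triangleq B'-\beta N'.$$
By (4), $B'$ and $N'$ are the busy time and departure count after the first $k$ packets are deleted from $x$. They are therefore independent of $G_k$. They also satisfy $\mathbb E[e^{\theta Z'}]=1$ and $\mathbb E[h(Z')]=0$. This follows from (11) when $\theta\ne0$, and from optional stopping when $\theta=0$.

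Define $\mathcal H'\triangleq\{B'\le4\ell,\ N'\le3\ell\}$ and $\mathcal H\triangleq\mathcal H'\cap\{B=\tilde B\}$, so that $\mathcal H\subseteq\mathcal K$. Suppose that
$$G_n-G_j\le c(n-j)\ \text{ for all }j\le k,\qquad G_{n+2\ell}-G_n>\ell.\tag{15}$$
Since $a_j\ge a_n+c(n-j)$, every term with $j<k$ in (4) is then at least $G_n+a_n$. Hence $B=\tilde B\le G_n+\ell$, and $\mathcal H$ occurs. The mean service time lies in $[0.9,2]$ under both $\mathbb P$ and $\mathbb P_s$. Chernoff bounds for (15) thus show that $\mathcal H^c$ has probability at most $e^{-\Omega(\ell)}$ under both measures.

Let $\tilde U\triangleq\tilde B-\beta\Pi(\tilde B)-z_n$. The event $\mathcal H$ is determined at each of the stopping times $B$ and $\tilde B$. If $\theta\ge0$, then (11) and Lemma 1(c) give
$$\mathbb P[U>u,\mathcal H^c]+\mathbb P[\tilde U>u,\mathcal H^c]\le2e^{-\theta(z_n+u)}\,\mathbb P_s[\mathcal H^c]\le fe^{-\Omega(\ell)}.$$
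If $\theta<0$, the final bound still holds because $f=\Theta(T^{-1/2})$. So it suffices to evaluate $\mathbb P[\tilde U>u,\mathcal H']$.

We have $\tilde U=G_k-b_k+Z'+O(T^{-1/3})$. Conditioning on $(B',N')$ and applying Lemma 1(b) gives
$$\mathbb E\big[(\epsilon+fh(Z'-u))\mathbf 1_{\mathcal H'}\big]+O\big(fT^{-1/3}(1+e^{-\theta u})\big).$$
Since $h(Z'-u)=e^{-\theta u}h(Z')+h(-u)$, this is (12) once the indicator is removed. To remove it, use $\epsilon=O(f\sqrt T)$ and $|h(z)|\le|z|(1+e^{\theta z})$. The latter gives
$$\mathbb E\big[|h(Z')|\mathbf 1_{\mathcal H'^c}\big]\le\mathbb E\big[|Z'|\mathbf 1_{\mathcal H'^c}\big]+\mathbb E_s\big[|Z'|\mathbf 1_{\mathcal H'^c}\big]\le e^{-\Omega(\ell)}$$
by the Cauchy–Schwarz inequality, as $Z'$ has second moment $O(T^2)$ under both measures. ∎

#### 3) A Random Threshold

Let $J,J'$ be unit exponentials, independent of each other and of everything else. For $\zeta>0$, put $H\triangleq s^{-1}\log(J'/\zeta)$, so that $\mathbb P[H>u]=\exp(-\zeta e^{su})$. Define
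$$\chi\triangleq\mathbb E[e^{-\theta H}]=\zeta^\rho\,\Gamma(1-\rho),\qquad\Phi\triangleq h\big(s^{-1}\log(\zeta/\zeta^*)\big).$$
Using $\mathbb E[e^{\theta J}]=1+\rho$, we obtain
$$\mathbb E[h(-H)]=\Phi,\qquad\mathbb E[h(J-H)]=\Phi+\chi/s.\tag{16}$$
Let $H_A$ be $H$ clipped to $[-A,A]$. The expectations in (16) are the limits, as $A\to\infty$, of those with $H_A$ and $\min\{J,A\}$ in place of $H$ and $J$. Because $\rho\le\rho_1<1$, the convergence is uniform for $\zeta$ in compact subsets of $(0,\infty)$, and $\mathbb E[e^{-\theta H_A}]=O(1)$.

### B. Proof of (8)

Fix a small $\tau>0$. Take $M=\lfloor(1-2\tau)\widehat M\rfloor$ and $\zeta=(1-\tau)\zeta^*$.

#### 1) The Ensemble

Let $P_0$ be the following law on codewords. It places $I$ packets at time zero, where $P_0[I=i]=(1-p)p^i$ and $p=\lambda/s$. It then adds an independent Poisson process of rate $\lambda$ on $(0,T]$, whose number of points we denote by $|x|$. With service rate $s$, this input makes the queue stationary.

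Draw $M$ codewords independently from $w(|x|)P_0(dx)$, where
$$w(n)\triangleq\omega\,e^{m-z_n}\mathbf 1\{n\in\mathcal N_1\}$$
and $\omega$ normalizes the law. Since $P_0[|x|=n]\,e^{m-z_n}=v_n$, Lemma 1 gives
$$\omega\sim\frac{s}{fV},\qquad\omega e^{m-z_n}=e^{O(D^2)}\quad(n\in\mathcal N_4).\tag{17}$$
The second relation holds because $w$ has mean one, $P_0[|x|\in\mathcal N_1]\to1$, and $z_n$ varies by $O(D^2)$.

Call $x$ *light* if $I\le\ell/3$ and, for every integer $i\ge\ell/3$, fewer than $i$ packets arrive in $[T-ci,T]$. Since $c\lambda<0.97$, Chernoff bounds give $P_0[\text{not light}]\le e^{-\Omega(\ell)}$.

For a light $x$, put $i=I+|x|-n(x)$. Comparing $n(x)$ with the index $I+|x|$ in its definition gives $0\le r(x)\le ci$. The last $i$ packets thus arrive in $[T-ci,T]$, which forces $i<\ell/3$. Hence
$$r(x)\le\ell,\qquad\big|n(x)-|x|\big|\le\ell/3.$$
In particular, a light codeword with $|x|\in\mathcal N_2$ is regular.

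#### 2) The Pairwise Error Probability

Let $\Xi(y,b)$ be the probability that a random codeword $\bar X$ satisfies $\bar X\preceq y$ and $B(\bar X,y)\le b$. By (2), maximum-likelihood decoding has ensemble error probability
$$\bar p\le\mathbb E\big[1-(1-\Xi(Y,B))^M\big].\tag{18}$$
Let $\mathbb E_0$ refer to input law $P_0$ and service rate $s$. In that system, the channel density is $s^Ne^{-sB}\mathbf 1\{x\preceq y\}$. By Burke's theorem, the output density is $\lambda^Ne^{-m}$. Bayes' rule gives, for almost every $y$,
$$\Xi(y,b)=e^{-s\beta N-m}\,\mathbb E_0\big[w(|\bar X|)\,e^{sB}\mathbf 1\{B\le b\}\,\big|\,Y=y\big].\tag{19}$$

Now reverse time in this stationary queue. The reversed input $\hat X$ places the packets left at time $T$ at time zero, and has further arrivals at the times $T-y_i$. It has law $P_0$, and $|\hat X|=N$. Given $\hat X$, the reversed system is a queue with service rate $s$, busy time $B$, and $|\bar X|$ departures.

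Call $y$ *typical* if the conditional probability that $\hat X$ is not light is at most $P_0[\text{not light}]^{1/2}$. By Markov's inequality and (17), $Y$ is typical with $\mathbb P_s$-probability $1-e^{-\Omega(\ell)}$ under our ensemble.

Fix a typical $y$ with $N\in\mathcal N_2$, and let $b=b_N+u$ with $|u|\le2D^3$. Condition on a light $\hat X$, and apply the decomposition in the proof of Lemma 2 to the reversed queue. On $\mathcal H$ we have $B=G_k+B'$ with $0\le B'\le4\ell$, and both $k$ and $|\bar X|$ are $N+O(\ell)$. Hence
$$w(|\bar X|)\le(1+o(1))\,\omega e^{m-z_N}.$$

The density of $G_k$ at $t$ under $\mathbb P_s$ is $e^{\theta(t-\beta k)}$ times its density under $\mathbb P$. By Lemma 1, it is $(1+o(1))fe^{\theta z_N}$ throughout $|t-b_k|\le D^5$. Since $G_k$ is independent of $(B',N')$, the event $\mathcal H\cap\{b-\ell\le B\le b\}$ contributes at most
$$(1+o(1))\,\omega e^{m-z_N}\,fe^{\theta z_N}\,e^{sb}/s$$
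to the expectation in (19). This quantity is $e^{sb+O(D^2)}$. The remaining cases are that $\hat X$ is not light, that $\mathcal H$ fails, or that $B<b-\ell$. Together they contribute at most $e^{sb-\Omega(\ell)}$. Using (17), we conclude that
$$\Xi(y,b_N+u)\le(1+o(1))\,e^{su}/V.\tag{20}$$

#### 3) Averaging over the Output

Put $\hat U\triangleq B-\beta N-z_m$. Bounding $w$ by its maximum in (19) gives, almost surely,
$$M\,\Xi(Y,B)\le e^{s\hat U+O(D^2)}.\tag{21}$$
We claim that two kinds of event contribute only $o(f)$ to (18): the event $\{\hat U\le-D^3/2\}$, and any event determined by $(X,Y)$ with $\mathbb P_s$-probability $e^{-\Omega(\ell)}$.

- If $\theta\ge0$, change measure by (11). By (21), the new integrand is at most $fe^{O(D^2)}\min\{1,e^{(s-\theta)\hat U}\}$. Since $s-\theta=s(1-\rho)=\Omega(1)$, the claim follows.
- If $\theta<0$, then $f=\Theta(T^{-1/2})$ and (21) handles the first event directly. For the second kind, use the Cauchy–Schwarz inequality and $\mathbb E_s[(d\mathbb P/d\mathbb P_s)^2]\le e^{T\theta^2/s}=O(1)$.

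We may therefore assume that $X$ is light, $\mathcal K$ occurs, $Y$ is typical, and $U>-D^3$. If $U\le D^3$, then (14) and (20) bound the integrand of (18) by $1-\exp(-\zeta e^{sU})$. If $U>D^3$, we bound it by one. Lemma 2 and (16) now give
$$\bar p\le\mathbb P[X\text{ light},\ U>H_{D^3}]+o(f)\le\epsilon+f\Phi+o(f).$$
Here $\Phi=h(s^{-1}\log(1-\tau))$ is negative and bounded away from zero. Some code of size $M$ thus has error probability below $\epsilon$. As $\tau$ is arbitrary, (8) follows.

### C. Proof of (9)

For a finite list $\mathcal C$ of codewords, define
$$\operatorname{err}(\mathcal C)\triangleq|\mathcal C|-\int\max_{x\in\mathcal C}W(y|x)\,dy.$$
This is $|\mathcal C|$ times the smallest average error probability of any decoder. If $\mathcal C$ is split into sublists, then $\operatorname{err}(\mathcal C)$ is at least the sum of their values. We need two lemmas. The first forces overlaps between codewords, and the second disposes of irregular codewords.

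#### 1) Unavoidable Overlaps

Let $\xi\triangleq T^{-1/30}$ and $\psi(\mu)\triangleq1-e^{-\mu}-\mu e^{-\mu}$.

**Lemma 3.** *Fix $A>0$. Uniformly over finite lists $\mathcal C$, $n\in\mathcal N_4$, $|b-b_n|\le A$ and $\mu>0$,*
$$\Big|\bigcup_{x\in\mathcal C}\mathcal B_{x,n}(b)\Big|\le(\psi(\mu)+o(1))\frac{T^n}{n!}+\sum_{x\in\mathcal C}\Big(e^{-\mu}|\mathcal B_{x,n}(b+2\xi)|+O(\xi)\frac{b^n}{n!}\Big).$$

*Proof.* Cut $[0,T]$ into *slots* using a grid of mesh $\delta\triangleq T^{-4/5}$ with a uniformly random offset. A *cell* is the set of $y\in\Delta_n$ having prescribed numbers of points in the slots. A uniform element of a cell is the increasing rearrangement of $n$ independent points, each uniform in its slot. Write $\Pr$ for this law. The event $F_x\triangleq\{x\preceq y\}$ is increasing in these independent points.

Call a cell *good* if it has at most two points per slot and contains some $y$ whose $n+1$ gaps in $[0,T]$ are all at most $D$. The other cells occupy at most a fraction
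$$O(T\delta^2)+(n+1)e^{-nD/T}=o(1)$$
of $\Delta_n$. We next define two exceptional sets for each $x$, and show that both are small.

*Step 1: the busy time is almost constant on a cell.* Let $\bar B_x$ be the mean of $B(x,y)$ over a cell, with $B$ defined by (2) for all $y$. Moving one point within its slot changes the sorted vector by at most $\delta$ in $\ell_1$ norm, so it changes $B$ by at most $\delta$. McDiarmid's inequality gives
$$\Pr[|B-\bar B_x|>\xi]\le2e^{-2T^{8/15}}\le e^{-\sqrt T}.$$
Let $\mathcal X_x$ be the set of $y$ with $|B-\bar B_x|>\xi$ that lie in cells meeting $\mathcal B_{x,n}(b)$.

Suppose that $y$ shares a cell with some $y'\in\mathcal B_{x,n}(b)$. Then $y'\le y+\delta\mathbf 1\le y'+2\delta\mathbf 1$. The service times associated with $y+\delta\mathbf 1$ are therefore nonnegative and sum to at most $b+2n\delta$. As in (3), these cells have total volume at most $(b+2n\delta)^n/n!=e^{O(T^{1/5})}b^n/n!$. Hence $|\mathcal X_x|\le\xi b^n/n!$.

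*Step 2: a single codeword covers little of a cell.* Let $\mathcal X'_x$ be the set of $y\in\mathcal B_{x,n}(b)$ lying in good cells with $\Pr[F_x]>\xi$. We show that its volume, averaged over the offset, is $O(\xi)b^n/n!$.

Any $y\in\mathcal B_{x,n}(b)$ has idle time at least $T-b\ge(\frac12-o(1))T$. In a good cell, each gap holds at most $D+2\delta$ of this time. So at least $T/(3D)$ packets $i\le n$ find the server idle, meaning that $x_i>y_{i-1}$. Call such a packet *prompt* if also $y_i-x_i\le\xi\delta$.

Consider independent exponential service times of rate $n/b$. Whether packet $i$ finds the server idle is determined by $S_1,\dots,S_{i-1}$. Each packet that does so is therefore prompt with conditional probability $\Theta(\xi\delta)$. Since $T\xi\delta=T^{1/6}$, a Chernoff bound shows that the event
$$\{\text{at least }T/(3D)\text{ packets find the server idle, and fewer than }T^{1/10}\text{ are prompt}\}$$
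has probability $e^{-\Omega(T^{1/6}/D)}$. On $\{\sum S_i\le b\}$, the joint service density is at least $(n/(eb))^n=\Omega(n^{-1/2})\,n!/b^n$. The part of $\mathcal B_{x,n}(b)$ in this event thus has volume at most $\xi b^n/n!$.

Now fix a $y$ with at least $T^{1/10}$ prompt packets. A given arrival time is within $\xi\delta$ of the grid with probability $2\xi$. By Markov's inequality, with probability at least $1-4\xi$ over the offset, at least half of the prompt arrivals are farther than this from the grid. For each of these, $x_i$ and $y_i$ share a slot.

If the cell of $y$ is good, these packets occupy at least $T^{1/10}/4-2$ distinct slots of full length. In each such slot, independently and with probability at least $\xi^2$, all points fall before the corresponding $x_i$. This violates $x\preceq y$. Therefore
$$\Pr[F_x]\le\exp\big(-\xi^2(T^{1/10}/4-2)\big)\le\xi.$$
So this $y$ belongs to $\mathcal X'_x$ with probability at most $4\xi$. Together with (3), this proves the claim.

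*Step 3: correlation.* In a good cell, let $\mathcal S$ consist of those $x\in\mathcal C$ for which $\mathcal B_{x,n}(b)$ meets the cell, $\bar B_x\le b+\xi$, and $\Pr[F_x]\le\xi$. Within the cell, and outside the exceptional sets, the union in the lemma is contained in $\bigcup_{x\in\mathcal S}F_x$.

Put $\Sigma\triangleq(1-\xi)^{-1}\sum_{x\in\mathcal S}\Pr[F_x]$. Harris's inequality for the complements of the $F_x$ gives
$$\Pr\Big[\bigcup_{x\in\mathcal S}F_x\Big]\le1-\prod_{x\in\mathcal S}(1-\Pr[F_x])\le1-e^{-\Sigma}\le\psi(\mu)+e^{-\mu}\Sigma,$$
where the last step is the tangent bound at $\Sigma=\mu$. For $x\in\mathcal S$, the part of $F_x$ in the cell is contained in $\mathcal B_{x,n}(b+2\xi)\cup\mathcal X_x$.

Multiply by the cell volume and sum over good cells. Then add the other cells and the exceptional sets, and average over the offset. By (3), the factor $(1-\xi)^{-1}$ costs only $O(\xi)b^n/n!$ per codeword. ∎

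#### 2) Irregular Codewords

**Lemma 4.** *Fix $C_0>0$. Uniformly over finite lists $\mathcal C$ of irregular codewords,*
$$\operatorname{err}(\mathcal C)\ge|\mathcal C|(\epsilon+C_0f)-o(fV).$$

*Proof.* Classify the codewords by $j\triangleq\lfloor r(x)/c\rfloor$ and $k\triangleq n(x)+j$. The definition of $n(x)$ gives
$$a_i\ge c(k-i)^+\quad\text{for all }i\ge0.\tag{22}$$
In particular, $\nu\triangleq ck/T\le1$, and there are $O(T^2)$ classes.

Fix a nonempty class $\mathcal C'$. Packet $k-j+1$ arrives after $T-c(j+1)$. Every output therefore lies in the set $\mathcal D$ on which the number $N_1$ of departures up to that time is at most $k-j$. Define
$$g\triangleq\begin{cases}0,&k<T/200,\\ \min\{t_k-D,\ 2.5k\},&\text{otherwise},\end{cases}\qquad t(y)\triangleq g-D+(N-k)^+\log c.$$
Pointwise, $\max_xW\le\sum_xW\,\mathbf 1\{B<t(y)\}+e^{-t(y)}\mathbf 1_{\mathcal D}$. Hence
$$\operatorname{err}(\mathcal C')\ge\sum_{x\in\mathcal C'}\mathbb P[B\ge t(Y)\mid x]-\int_{\mathcal D}e^{-t(y)}dy.\tag{23}$$

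*The probabilities in (23).* By (4), (22) and $B\ge G_N$, we have $B\ge t(Y)$ whenever the following three conditions hold:
$$G_k\ge g,\qquad G_{k-i}\ge g-D-ci\ \ (1\le i\le k),\qquad G_{k+i}-G_k\ge i\log c-D\ \ (i\ge1).$$
The third is independent of the first two, and fails with probability $e^{-\Omega(D)}$ because $\log c<1$. If $k<T/200$, the first two always hold, so the probability is $1-o(1)\ge\epsilon+C_0f$.

Suppose that $k\ge T/200$. Given $G_k$, the points $G_1,\dots,G_{k-1}$ are uniform order statistics on $[0,G_k]$. Among values $G_k\ge g$, the second condition is thus least likely at $G_k=g$. There it fails at index $i$ only if $ci+D\le g$ and fewer than $i$ of these points lie in the final interval of length $ci+D$. Put $\alpha=2.5/c<1$. A Chernoff bound using $g\le2.5k$ bounds this probability by
$$e\,\alpha^{-i}e^{-(1-\alpha)(ci+D)/2.5}=e^{-i(1/\alpha-1+\log\alpha)-\Omega(D)}.$$
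These bounds sum to $e^{-\Omega(D)}$.

Since $\rho_k\ge-O(T^{-1/2})$, (5) and (13) give
$$\mathbb P[G_k\ge g]\ge\mathbb P[G_k>t_k-D]\ge\epsilon+\Omega(Df).$$
Also $\epsilon\,e^{-\Omega(D)}=o(f)$. Each probability in (23) is therefore at least $\epsilon+C_0f$.

*The integral in (23).* Use $\mathbf 1_{\mathcal D}\le\nu^{N_1-(k-j)}$ and $c^{-(N-k)^+}\le c^{k-N}$. Then integrate separately over the departures before and after $(T-c(j+1))^+$. For $k\ge1$, this gives
$$\int_{\mathcal D}e^{-t(y)}dy\le e^{D-g}\,c^k\nu^{j-k}e^{k+(1-\nu)(j+1)}\le e^{1+D-g}\Big(\frac{eT}k\Big)^k\big(\nu e^{1-\nu}\big)^j.\tag{24}$$
For $k=0$, the integral is at most $e^{1+D}$. Since $\nu e^{1-\nu}\le1$, we have the following cases.

- If $k<T/200$, then (24) is at most $e^{1+D}(200e)^{T/200}\le e^{0.04T}$.
- If $g=2.5k$, it is at most $\exp(1+D+Te^{-2.5})\le e^{0.09T}$.
- If $g=t_k-D$ and $k\notin\mathcal N_2$, it is at most $e^{1+2D+\Lambda(k)}$.
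- If $g=t_k-D$ and $k\in\mathcal N_2$, then irregularity forces $r(x)>\ell$, while $\nu<0.97$. So (24) is at most $e^{\Lambda(m)-\Omega(\ell)}$.

By Lemma 1(d), each of these bounds is at most $fVe^{-\Omega(D^2)}$. Summing (23) over the classes proves the lemma. ∎

#### 3) Completion of the Proof

Fix $\tau>0$, and let $M=\lceil(1+\tau)\widehat M\rceil$ and $\zeta=M/V$. It suffices to show that every code of size $M$ has error probability above $\epsilon$. Indeed, from a larger code with error probability at most $\epsilon$, one could keep the $M$ most reliable codewords.

Let $\mathcal C$ be the list of regular codewords in a code of size $M$. By (2),
$$\int\max_{x\in\mathcal C}W(y|x)\,dy=\sum_n\int e^{-b}\Big|\bigcup_{x\in\mathcal C}\mathcal B_{x,n}(b)\Big|\,db.\tag{25}$$
For a single codeword, $e^{-b}|\mathcal B_{x,n}(b)|$ is the joint density of $(N,B+J)$ at $(n,b)$.

Fix $A>0$. For each $n$, treat the codewords with $|n-n(x)|>2\ell$ by the union bound. Other codewords exist only when $n\in\mathcal N_4$. For their union, write $b=b_n+u$ and use

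- the union bound when $u<-A$;
- Lemma 3 with $\mu=\zeta e^{su}$ when $|u|\le A$;
- the bound $T^n/n!$ when $u>A$.

For $|u|\le A+1$, Lemma 1(a) gives $e^{-b}b^n/n!=O(f)$. The volume $|\mathcal B_{x,n}(b)|$ is increasing in $b$ and obeys (3). After integration over $u$, the shift by $2\xi$ and the remainder in Lemma 3 therefore cost $O(\xi f)$ per pair $(x,n)$. This is $O(\ell\xi f)=o(f)$ per codeword.

In all three ranges of $u$, the coefficient of $|\mathcal B_{x,n}(b)|$ is $\mathbb P[H_A>u]$. Thus (25) is at most
$$\sum_{x\in\mathcal C}\Big(1-\mathbb P[\mathcal K,\ B+J-b_N\ge H_A\mid x]+o(f)\Big)+\sum_{n\in\mathcal N_4}v_n\Big(\int_{-\infty}^\infty e^{-u}\psi(\zeta e^{su})\,du+e^{-A}+o(1)\Big).$$
By (14) and Lemma 2, each probability here is at least
$$\epsilon+f\,\mathbb E\big[h(\min\{J,A\}-H_A)\big]-o(f).$$
Integration by parts, with $\psi'(\mu)=\mu e^{-\mu}$, shows that the integral equals $\zeta^{1+\rho}\Gamma(1-\rho)=\zeta\chi$. We now apply Lemma 1(d) and (16), letting $T\to\infty$ and then $A\to\infty$. The result is
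$$\operatorname{err}(\mathcal C)\ge|\mathcal C|\Big(\epsilon+f\Phi+\frac{f\chi}s\Big)-\frac{fM\chi}s-o(fM).$$

Add the bound of Lemma 4 for the irregular codewords, with a constant $C_0\ge\Phi+\chi/s$. The terms in $\chi$ cancel, so the whole code has error probability at least
$$\epsilon+f\Phi-o(f).$$
Since $\Phi\ge h(s^{-1}\log(1+\tau))$ is positive and bounded away from zero, this exceeds $\epsilon$. As $\tau$ is arbitrary, (9) follows, and Theorem 1 is proved. ∎
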